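\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Free Energies from First-Principles Forces:\\
the Limit of Force Matching and a Way Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the error on the forces controls the thermodynamics
of a fitted interatomic potential, and improve this control exponentially.
For short-ranged many-body potentials, including glue and machine-learned
forms, an rms force error $\epsilon$ on equilibrium configurations of a
large homogeneous system implies a free energy error per atom at most of
order $[\ln(1/\epsilon)]^{-1/2}$. The bound holds at any temperature, does
not deteriorate with size, and requires no locality of the first-principles
energy. An explicit example shows that it is optimal, even when energies
are also matched. If forces are matched on suitably interpolated
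configurations, an accuracy $\delta$ is guaranteed by a force error of
order $\delta^2$, in place of $\exp(-{\rm const}/\delta^2)$.
\end{abstract}
\maketitle

Large-scale simulations of materials now rest to a great extent on
potentials fitted to {\em ab initio\/} forces. The procedure was introduced
by Ercolessi and Adams \cite{ea}, whose glue potential for aluminum
reproduced thermal and melting properties remarkably well. Richer analytic
forms \cite{mlip} have since lowered the force error considerably. However,
the quantities of interest are usually equilibrium properties of very many
atoms, and experience shows that good forces do not always lead to good
simulations \cite{fu}. One would like to know what a small force error
actually guarantees, and how to choose the data so that it guarantees more.

The theory available so far covers special situations. There are error
estimates for static defects \cite{ortner}, for linear models with
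independent atomic clusters \cite{torabi}, and for polynomial models which
contain the exact energy \cite{pabbaraju}. The force error is related to
the relative entropy of the two ensembles \cite{shell,noid}, and bounds it
when a logarithmic Sobolev inequality holds \cite{lsi}. Unfortunately, long
density waves make the constant in that inequality diverge with the size of
the system even in an ordinary fluid, and competing phases make matters
worse. Ananth and Yue \cite{ananth} have recently constructed potentials,
including local ones, with exponentially small errors and a wrong
equilibrium. Their sufficient conditions for avoiding this compare the
potential with the true energy on {\em all\/} configurations.

Here we use instead a property of the potential alone, namely that cutting
a configuration in two costs a surface energy. We obtain a size-independent
bound on the free energy error, prove that it is optimal, and give a
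modified matching scheme with an exponentially better guarantee. The
qualitative antecedent is the principle that states without entropy
production are locally in equilibrium \cite{gpv}. All the results are
analytic.

We consider $N=\lambda L^3$ identical atoms in a periodic cube of side
$L\ge4$, divided into cells of unit side, and set $k_BT=1$. We take $L$ to
be a power of two. For a potential with cutoff $R_c$ this is arranged by
choosing the unit of length between $R_c$ and $2R_c$. A configuration $x$
is a set of $|x|=n$ positions, and $dx=d^3r_1\cdots d^3r_n/n!$. The
first-principles energy $V^\circ$ is a function of the $N$-atom
configuration such that $e^{-V^\circ/2}$ is Lipschitz continuous and can
vanish only where two atoms coincide. The potential $V$ is defined for any
number of atoms, vanishes when there are none, is Lipschitz continuous in
the positions, and is invariant under translations by whole cells. Let
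$Z^\circ$ and $Z$ be the two canonical partition functions, and let
brackets denote averages over $\mu=e^{-V^\circ}/Z^\circ$. With unlimited
equilibrium data, force matching minimizes
\begin{equation}
\epsilon^2=\frac1{3N}\Bigl\langle\sum_i
|{\bf F}_i-{\bf F}_i^\circ|^2\Bigr\rangle ,
\label{eq:eps}
\end{equation}
whereas we wish to control
\begin{equation}
\Delta=\frac1N\bigl[\langle V-V^\circ\rangle+\ln Z-\ln Z^\circ\bigr].
\label{eq:delta}
\end{equation}
This is the error on the free energy per atom, once the zero of energy
(which forces leave undetermined) is fixed by matching the mean energies.
It is also the relative entropy per atom, $N\Delta=S(\mu\,|\,e^{-V}/Z)\ge0$,
where $S(\sigma|\pi)=\int\ln(d\sigma/d\pi)\,d\sigma$. It therefore
constrains any observable $O$, through the Gibbs inequality
$\langle O\rangle\le N\Delta+\ln\int e^{O-V}dx/Z$.

To state the assumptions, let $n_c$ be the number of atoms in cell $c$, and
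for a set of cells put $X=J\sum_c n_c^2$. Let $P(x,y)$ count the pairs of
atoms, one in $x$ and one in $y$, at distance at most 1. We require, for
some constants $a,b>0$ and $J\ge0$,
\begin{align}
V(x)&\ge aX(\text{all cells})-b|x| ,\label{eq:stab}\\
|V(x\cup p)-V(x)|&\le b+JP(x,p) ,\label{eq:ins}\\
|V(x\cup y)-V(x)-V(y)|&\le b\ell^2+JP(x,y) .\label{eq:cut}
\end{align}
In (\ref{eq:ins}), $p$ is a single atom. In (\ref{eq:cut}), $x$ lies inside
and $y$ outside a box with edges parallel to the axes and no longer than
$\ell$, for any $\ell\ge1$. Condition (\ref{eq:stab}) is the usual
protection against collapse (superstability \cite{ruelle}, or stability if
$J=0$). The other two hold for every glue potential
\begin{equation}
V=\frac12\sum_{i\ne j}\phi(r_{ij})
+\sum_iU\Bigl(\sum_{j\ne i}\rho(r_{ij})\Bigr)
\end{equation}
with cutoff at most 1 and bounded $\phi$, $\rho$ and $U'$, on taking
$b\ge|U(0)|$ and $J=\sup|\phi|+2\sup|U'|\sup|\rho|$. All three hold for
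bounded site energies of arbitrary angular dependence and range at most 1,
supplemented by a bounded repulsive core.

For $\ell=1,2,4,\ldots,L/4$, tile the system with $m=(L/\ell)^3$ cubes $Q$
of side $\ell$. Let $Q$ contain $n_Q$ atoms, and put
$\bar n=\lambda\ell^3$. Let $Q^+$ be $Q$ enlarged by one cell on every
side. A {\em layer\/} is a slice of $Q^+$ one cell thick, normal to any of
the axes, and $\ell^2Y_Q$ is the largest value of $X$ among the layers. Of
the first-principles system we ask only that, for some $K$ and all these
$\ell$,
\begin{equation}
\frac1m\sum_Q\langle(n_Q-\bar n)^2\rangle\le K\ell^4 ,\qquad
\frac1m\sum_Q\langle(Y_Q-K)_+\rangle\le K\ell^{-4} ,
\label{eq:ref}
\end{equation}
where $(\cdot)_+$ is the positive part. The first condition says that the
sample is homogeneous. It allows for the variance $\sim\ell^3$ of a fluid
and the variance $\sim\ell^4$ caused by crystal planes. The second says
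that strongly compressed layers are rare, and is void if $J=0$. No
assumption is made on the range of $V^\circ$, or on the phases of $V$.
Below, $C$ denotes constants which may change from line to line. They
depend only on $a,b,J,K$ and on positive upper and lower bounds for
$\lambda$.

Our results are the following.

{\em (i)} For ordinary force matching, whenever $\epsilon\le1/2$,
\begin{equation}
\Delta\le\frac{C}{\sqrt{\ln(1/\epsilon)}}+\frac CL .
\label{eq:main}
\end{equation}

{\em (ii)} This law is optimal. There are fixed $a,b,J,K$ and a fixed
interval of densities such that, for every small $\epsilon_0$ and all
sufficiently large $L$, some admissible pair $V,V^\circ$ has
\begin{equation}
\epsilon\le\epsilon_0,\qquad
\frac{\langle|V-V^\circ|\rangle}N\le\epsilon_0,\qquad
\Delta\ge\frac1{100\sqrt{\ln(1/\epsilon_0)}} .
\label{eq:sharp}
\end{equation}

{\em (iii)} The logarithm disappears if the configurations are prepared as
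follows. Take a sample of $\mu$ and one cube $Q$, with atoms at
${\bf r}_i$. Keeping all the other atoms fixed, draw independently new
positions ${\bf r}_i'$ in $Q$ from the Boltzmann distribution of $V$. Pair
old and new positions by any rule, and place the atoms at
$(1-s){\bf r}_i+s{\bf r}_i'$, with a common $s$ uniform in $[0,1]$. With
brackets now including these draws, and forces evaluated on the
interpolated configuration, define
\begin{equation}
\tilde\epsilon^2=\frac1{3N}\sum_Q\Bigl\langle\sum_{i\in Q}
|{\bf F}_i-{\bf F}_i^\circ|^2\Bigr\rangle ,\qquad
D^2=\frac1N\sum_Q\Bigl\langle\sum_{i\in Q}
|{\bf r}_i-{\bf r}_i'|^2\Bigr\rangle\le3\ell^2 .
\end{equation}
Then
\begin{equation}
\Delta\le C/\ell+\sqrt3\,D\tilde\epsilon
\le C/\ell+3\ell\tilde\epsilon .
\label{eq:new}
\end{equation}

Thus, in a large system, $\Delta\le\delta$ is ensured by cubes of side
$\ell\sim1/\delta$ and an error $\tilde\epsilon\sim\delta^2$. An error
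$\tilde\epsilon\sim\delta$ suffices if the displacement $D$, which is known
when the data are prepared, stays bounded. By {\em (ii)}, the same
guarantee from equilibrium data requires
$\epsilon\le\exp(-{\rm const}/\delta^2)$. The new configurations depend on
$V$ and must be regenerated when it changes, as in active learning
\cite{active}. However, $V$ is only equilibrated within one cube at a time,
and no {\em ab initio\/} dynamics in a competing phase is needed.

We prove {\em (i)} and {\em (iii)} together, in six steps. For any
configuration $x$, $Y(x)$ will be the value of $Y_Q$ computed from its
atoms. It cannot increase when atoms are removed, and
$Y(x\cup y)\le2Y(x)+2Y(y)$. Consider a cut along the surface of $Q$, or of
a slab of $Q$ between two planes normal to an axis. By (\ref{eq:cut}) and
$2n_cn_{c'}\le n_c^2+n_{c'}^2$, it changes the energy by at most
\begin{equation}
b\ell^2+CX(\text{cells of $Q^+$ within distance 1 of the cut})
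\le C\ell^2(1+Y).
\label{eq:surf}
\end{equation}

The first step concerns $n$ atoms in an isolated cube $Q$, with partition
function $Z_n$ and distribution $\pi_n=e^{-V}/Z_n$. Equation
(\ref{eq:ins}) with Jensen's inequality, and Eq.~(\ref{eq:stab}), give
\begin{equation}
\frac{Z_{n+1}}{Z_n}\ge\frac{\ell^3}{n+1}\,e^{-b-5Jn/\ell^3},\qquad
e^{-C(\ell^3+n^2/\ell^3)}\le Z_n\le\frac{(e^b\ell^3)^n}{n!} .
\label{eq:zn}
\end{equation}
In particular, for a fixed integer $M$ there is a constant $\xi$ with
$Z_{n-1}\le\xi Z_n$ for $n\le M\ell^3$. We claim that for a sufficiently
large $K'$, independent of $\ell$,
\begin{equation}
\pi_n(Y\le K')\ge1/2\qquad(n\le M\ell^3).
\label{eq:good}
\end{equation}
The argument adapts that of Ruelle \cite{ruelle}. Suppose that a layer has
$X>K'\ell^2$, and let $X_j$ be the total over the $2j+1$ parallel layers
centered on it. Take the first $j\ge1$ for which
$X_{j+1}\le(1+a/10)X_{j-1}$, and let $B$ be the corresponding slab of $Q$,
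of volume $|B|\le(2j+1)\ell^2$. Then
$X_j\ge(1+a/10)^{\lfloor j/2\rfloor}X_0$, so that $aX_j/2\ge\eta K'|B|$
with $\eta>0$ depending only on $a$. The pairs across the boundary of $B$
satisfy $JP\le5(X_{j+1}-X_{j-1})\le aX_j/2$. Hence (\ref{eq:stab}) and
(\ref{eq:cut}) imply
\[
V(x)\ge V(x\setminus B)+\eta K'|B|-b|x\cap B|-b\ell^2 .
\]
For a given $B$, this event has probability at most
\[
e^{b\ell^2-\eta K'|B|}\sum_k\frac{(e^b|B|)^k}{k!}\frac{Z_{n-k}}{Z_n}
\le e^{(b+\xi e^b-\eta K')|B|}.
\]
There are at most $3\ell^2$ slabs, each with $|B|\ge\ell^2$, and
(\ref{eq:good}) follows.

The second step shows that $\ln Z_n$ is concave up to a surface term. It
uses an operation which will be needed again. Given $x,y\subset Q$ with
$Y(x),Y(y)\le K'$, rank the atoms of $x\cup y$ by their first coordinate
and close the list into a circle. Choose an arc of ranks, and let each atom
in the arc pass from $x$ to $y$ or from $y$ to $x$. We call the result
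$(z,z')$ an {\em exchange}. For a fixed arc this map preserves $dx\,dy$,
because integrating over $x$ and $y$ amounts to integrating over their
union and summing over its divisions in two. Moreover, two planes cut all
four configurations into slabs which are merely redistributed, so that by
(\ref{eq:surf})
\begin{equation}
Y(z),Y(z')\le4K',\qquad
|V(z)+V(z')-V(x)-V(y)|\le C\ell^2 .
\label{eq:swap}
\end{equation}

Fix an integer $M\ge2\lambda$, with $JM^2\ge K+1$ if $J>0$. Let $\psi$ be
the least concave function on $[0,\infty)$ with $\psi(n)\ge\ln Z_n$. By
(\ref{eq:zn}), it is a broken line touching $\ln Z_n$ at infinitely many
integers, with $\psi(0)=0$, $\psi\le e^b\ell^3$, and $\psi\ge-C\ell^3$ on
$[0,(M+1)\ell^3]$. Its slope on $[0,M\ell^3]$ is therefore at least $-C$.
Let $n\le M\ell^3$ lie strictly between consecutive contact points $n_1$
and $n_2$. Then $\ln Z_{n_2}\ge-C(\ell^3+n_2)$, and the upper bound in
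(\ref{eq:zn}) forces $n_2\le C\ell^3$. We can thus fix $K'\ge K+1$ so large
that (\ref{eq:good}) covers $n_2$ as well. Take $|x|=n_1$, $|y|=n_2$, and
exchange the first $k$ ranks. As $k$ grows, $|z|$ goes from $n_1$ to $n_2$
in unit steps, so it equals $n$ for some $k$. Integrating, and summing over
$k$,
\[
\tfrac14Z_{n_1}Z_{n_2}\le(n_1+n_2)\,e^{C\ell^2}Z_nZ_{n_1+n_2-n}.
\]
Since $\psi$ is linear on $[n_1,n_2]$, this gives
$\ln Z_n\ge\psi(n)-C\ell^2$. We also have
$\psi(\bar n)-\psi(n)\le C|n-\bar n|$, from the slope bound if $n>\bar n$
and from the chord through the origin if $n<\bar n$. Using (\ref{eq:zn})
directly for $n>M\ell^3$, we conclude that for all $n$
\begin{equation}
\psi(\bar n)-\ln Z_n\le C\bigl[\ell^2+(n-\bar n)^2/\ell^2\bigr].
\label{eq:conc}
\end{equation}

The third step reduces $\Delta$ to a sum over cubes. Let
$V_1=\sum_QV(x\cap Q)$ be the energy with all the cubes cut apart. By
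(\ref{eq:ref}) and (\ref{eq:surf}), $\langle|V-V_1|\rangle\le Cm\ell^2$.
The same bound holds in the ensemble $e^{-V}/Z$. In fact, the mean energy
there does not exceed that of independent uniformly distributed atoms,
which is at most $N(b+5J\lambda)$. By (\ref{eq:stab}) and translation
invariance the mean of $X$ is then at most $C$ in each cell, and the first
form of (\ref{eq:surf}) applies. There are at most $[e(1+\bar n)]^m$
possible lists of numbers $n_Q$, so Jensen's inequality and the concavity
of $\psi$ yield
\begin{equation}
\ln Z\le\ln\int e^{-V_1}dx+Cm\ell^2\le m\psi(\bar n)+Cm\ell^2 .
\label{eq:lnz}
\end{equation}

We now recall the subadditivity of entropy \cite{blm}: the relative entropy
with respect to a product distribution is at most the sum of the mean
relative entropies of the single factors, each conditioned on all the
others. Let $\omega$ be the configuration outside $Q$, which fixes $n=n_Q$,
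and let $\mu_\omega$ be the conditional distribution inside. Apply
subadditivity at fixed numbers $n_Q$, and drop the mean logarithm of the
probability of these numbers, which is not positive. The result is
\begin{equation}
\langle\ln\mu+V_1\rangle\le
\sum_Q\langle S(\mu_\omega|\pi_n)-\ln Z_n\rangle .
\label{eq:sub}
\end{equation}
For $x\subset Q$ define $H$, an unnormalized measure $\gamma$, a function
$g\ge0$ and a number $S_Q$ by
\[
H(x)=V(x\cup\omega)-V(\omega),\quad
d\gamma=e^{-H}dx/Z_n,\quad
d\mu_\omega=g^2d\gamma,\quad
S_Q=\int g^2\ln g^2\,d\gamma .
\]
The difference $S(\mu_\omega|\pi_n)-S_Q$ is the mean of $V(x)-H(x)$, again
the energy of a cut. Since $N\Delta=\langle\ln\mu+V\rangle+\ln Z$,
Eqs.~(\ref{eq:ref}) and (\ref{eq:conc})--(\ref{eq:sub}) give
\begin{equation}
N\Delta\le Cm\ell^2+\sum_Q\langle S_Q\rangle .
\label{eq:red}
\end{equation}

We call $\omega$ {\em regular\/} if $n\le M\ell^3$ and $Y(\omega)\le K'$,
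and denote by $G$ the set of $x\subset Q$ with $Y(x)\le K'$. For regular
$\omega$ we have $|H(x)-V(x)|\le C\ell^2$ whenever $Y(x)\le4K'$. Together
with (\ref{eq:good}), this gives
\begin{equation}
\gamma(G)\ge e^{-C\ell^2}.
\label{eq:mass}
\end{equation}
For any $\omega$, the energy of inserting one of the $n$ atoms is at most
$h=b+Jn^+$ in absolute value, where $n^+$ is the number of atoms in $Q^+$.
Thus $|H(x)|,|V(x)|\le nh$, a quantity fixed by $\omega$. Let $\chi_Q=0$ if
$\omega$ is regular and $x\in G$, and $\chi_Q=1$ otherwise. If $J=0$,
$\chi_Q=1$ implies $n>M\ell^3$, and then $nh\le C(n-\bar n)^2/\ell^3$. If
$J>0$, it implies $Y_Q>K+1$ by the choice of $M$ and $K'$, and then
$nh\le C(n^+)^2\le C\ell^6Y_Q\le C\ell^6(Y_Q-K)_+$. In both cases
(\ref{eq:ref}) gives
\begin{equation}
\sum_Q\langle nh\chi_Q\rangle\le Cm\ell^2 .
\label{eq:rare}
\end{equation}

The fourth step completes the proof of {\em (iii)}. Let $|\gamma|$ be the
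total mass of $\gamma$, so that the new positions are drawn from
$\nu_\omega=\gamma/|\gamma|$. Then
$S_Q=S(\mu_\omega|\nu_\omega)-\ln|\gamma|$. Here $-\ln|\gamma|$ is at most
$C\ell^2$ for regular $\omega$ and at most $2nh$ always, so its total
contribution is at most $Cm\ell^2$. As in the Gibbs--Bogoliubov inequality,
adding $S(\nu_\omega|\mu_\omega)\ge0$ removes the partition functions:
\[
S(\mu_\omega|\nu_\omega)\le
\int(V-V^\circ)(x\cup\omega)\,(d\mu_\omega-d\nu_\omega).
\]
The right side is the mean of
$\int_0^1ds\sum_{i\in Q}({\bf r}_i'-{\bf r}_i)\cdot
({\bf F}_i-{\bf F}_i^\circ)$, since the interpolation avoids collisions
with probability one. By the Schwarz inequality its average, summed over
$Q$, is at most $\sqrt3\,ND\tilde\epsilon$. As $m\ell^2=N/(\lambda\ell)$,
Eq.~(\ref{eq:red}) becomes (\ref{eq:new}).

For {\em (i)} we must bound $S_Q$ with equilibrium forces only. Since
$g\propto e^{(V-V^\circ)/2}$, the integrals $I_Q=\int|\nabla g|^2d\gamma$
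satisfy $\sum_Q\langle I_Q\rangle=3N\epsilon^2/4$. An empty cube has
$S_Q=0$, so let $n\ge1$. The fifth step is to show that, for regular
$\omega$,
\begin{equation}
\int_G\!\int_G[g(x)-g(y)]^2\,d\gamma(x)\,d\gamma(y)\le e^{C\ell^2}I_Q .
\label{eq:poinc}
\end{equation}
We transform $x$ into $y$ by moving interfaces, as in the canonical path
method for lattice spins \cite{paths}. To conserve the number of atoms we
use the parity argument of the mountain climbing problem \cite{mountain}.

Walk around the circle of ranks of $x\cup y$, going up one unit at each
atom of $x$ and down one at each atom of $y$. The two routes from a highest
point to a lowest point give two sequences of heights. Prolong both by one
step above the top and one below the bottom. Form a graph whose vertices
are the pairs of positions of equal height, one on each route, and join two
vertices when both positions differ by one step. The added top and bottom
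pairs have degree 1. Every other pair has the even degree
$kk'+(2-k)(2-k')$, where $k$ and $k'$ count the upward steps available on
the two routes. The top and the bottom are therefore connected. A simple
path between them gives at most $(2n+1)^2$ arcs, starting with the empty
arc and ending with the whole circle, each containing equally many atoms of
$x$ and $y$. The corresponding exchanges carry $z$ from $x$ to $y$, and
each move replaces one atom $p$ of $z$ by one atom $p'$ of $z'$.

Apply the Schwarz inequality along this path, sum over all possible arcs,
and change variables to $(z,z')$, using (\ref{eq:swap}), which also holds
for $H$. Write $z=v\cup p$ and $z'=v'\cup p'$. After absorbing powers of
$n$ in the exponential, the left side of (\ref{eq:poinc}) is at most
\[
\frac{e^{C\ell^2}}{Z_n^2}\int dv\,dv'\int_Q\!\int_Qdp\,dp'\,
e^{-H(v\cup p)-H(v'\cup p')}\,[g(v\cup p)-g(v\cup p')]^2 ,
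\]
where $v$ and $v'$ have $n-1$ atoms and $Y\le4K'$. For such configurations,
and for $\omega$, $Jn_c\le C\ell$ in every cell of $Q^+$. Hence $p$ and
$p'$ can be removed from the exponent at the price of a factor
$e^{C\ell}$. The integral over $v'$ is then at most
$e^{C\ell^2}Z_{n-1}\le\xi e^{C\ell^2}Z_n$. By the Poincar\'e inequality for
a cube, the integral over $p$ and $p'$ is at most
$\ell^5\int_Q|\nabla_pg(v\cup p)|^2dp$. Putting $p$ back in the exponent,
at the same price, we obtain (\ref{eq:poinc}).

The sixth step converts (\ref{eq:poinc}) into an entropy bound, by a
truncation familiar from weak logarithmic Sobolev inequalities \cite{cgg}.
We first show that for any $\omega$, and any Lipschitz $f$ with
$\int f^2d\gamma\le1$,
\begin{equation}
\int f^2\ln f^2\,d\gamma\le
Cnh\int f^2d\gamma+2\ell^2\int|\nabla f|^2d\gamma .
\label{eq:crude}
\end{equation}
By rescaling, it is enough to consider $\int f^2d\gamma=1$. Label the
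atoms. The density of $\gamma$ relative to the uniform distribution is at
least $e^{-2nh}$. By subadditivity, the left side is thus at most $2nh$
plus the mean relative entropies of the $n$ one-atom conditional
distributions with respect to the uniform one. Each of these has a density
$f_1^2w$, with $f_1\propto f$ and $e^{-h}\le w\le e^h$. Denote uniform
averages over $Q$ by a bar. Jensen's inequality and the Sobolev inequality
$(\overline{f_1^6})^{1/3}\le
C(\overline{f_1^2}+\ell^2\overline{|\nabla f_1|^2})$ give
\[
\overline{f_1^2w\ln(f_1^2w)}\le\tfrac12\ln\overline{(f_1^2w)^3}
\le3h+C+\tfrac32\ell^2\,\overline{w|\nabla f_1|^2}.
\]
Averaging and summing over the atoms proves (\ref{eq:crude}).

If $\omega$ is not regular, we simply take $f=g$. If it is regular,
(\ref{eq:mass}) allows us to choose $t$ with $1\le t\le e^{C\ell^2}$ and
$\gamma(G)\ge2/t^2$, and we take $f=(g-t)_+$. Since $\gamma(g>t)\le1/t^2$,
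the points $y\in G$ with $g(y)\le t$ have mass at least $1/t^2$. For them
$f(x)\le|g(x)-g(y)|$, so (\ref{eq:poinc}) gives
$\int_Gf^2d\gamma\le e^{C\ell^2}I_Q$. Outside $G$ we use $f\le g$.
Considering separately $g\le2t$ and $g>2t$, one finds
\[
g^2\ln g^2\le g^2\ln(4t^2)+4f^2\ln f^2+4\cdot{\bf 1}_{g>t} .
\]
Integrate, apply (\ref{eq:crude}), and note that $nh\le C\ell^6$ for
regular $\omega$. In all cases we arrive at
\[
S_Q\le C\ell^2+Cnh\int\chi_Q\,d\mu_\omega+e^{C\ell^2}I_Q .
\]
With (\ref{eq:red}) and (\ref{eq:rare}), this proves
\begin{equation}
\Delta\le C/\ell+e^{C\ell^2}\epsilon^2 .
\end{equation}
Equation (\ref{eq:main}) follows on choosing the largest allowed $\ell$
with $C\ell^2\le\ln(1/\epsilon)$, or $\ell=1$ if there is none.

We now turn to the example which proves {\em (ii)}. The mechanism is
classical nucleation \cite{meta}. A phase whose free energy exceeds the
stable one by $1/R$ per atom survives until a droplet of size $R$ appears,
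and the probability of such a droplet is exponentially small in $R^2$. We
construct a reference which samples a metastable phase of $V$. The atoms
move in a periodic host, and each cell carries an order parameter $u_c$
which is a function of their positions.

Consider first an ideal gas of density 10, in the grand canonical ensemble.
Let $\tau_c$ be 10 times the volume of the largest empty ball around the
center of cell $c$, with the radius limited to $1/2$. This is an
exponential variable $\tau$ of mean 1, cut off at $\tau_*=5\pi/3$. Let
$\Phi$ be the cumulative distribution of $\tau e^{-\tau}$ without the
cutoff. Define $u_c$ as $[2\Phi(\tau_ce^{-\tau_c})-1]/q$, clipped to the
interval $[-1,1]$, where $q=e^{-25\kappa}$ and $\kappa\ge14$ is a large
fixed number. The function $u_c$ is Lipschitz continuous. Since
$\Phi(\tau_*e^{-\tau_*})<0.04$, we have $u_c=-1$ whenever
$\tau_ce^{-\tau_c}\le\tau_*e^{-\tau_*}$, and in particular in an empty
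cell. The cutoff therefore does not affect the distribution of $u_c$. This
distribution is even, and the cell is {\em weak\/} ($|u_c|<1$) with
probability $q$.

The purpose of this choice is to decouple $u_c$ from the density. Given
$\tau_c$, the mean of $n_c-10$ is $1-\tau_c$ below the cutoff and $-\tau_*$
at the cutoff. For any bounded function $f$, the mean of $(n_c-10)f(u_c)$
is thus
\begin{equation}
\int_{\tau=0}^{\tau_*}f(u)\,d(\tau e^{-\tau})-\tau_*e^{-\tau_*}f(-1)=0 ,
\label{eq:dec}
\end{equation}
because $u$ depends only on $\tau e^{-\tau}$ and equals $-1$ between the
two end values of this variable.

For an integer $R$, set
\begin{align}
V&=\kappa\sum_{cc'}(1-u_cu_{c'})+\frac1R\sum_c(1+u_c),\\
V^\circ&=\kappa\sum_{cc'}(1-u_cu_{c'})+\frac1R\sum_c(1+|\bar u_c|),
\end{align}
where $cc'$ are cells sharing a face, and $\bar u_c$ is the mean of $u$
over the block $c+\{0,\ldots,R-1\}^3$. In $V$ the bonds are periodic. In
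$V^\circ$, bonds and blocks which leave the box meet instead the value
$u=+1$. The potential $V$ couples only adjacent cells, and its terms are
bounded, nonnegative, and zero for empty cells. It therefore satisfies
(\ref{eq:stab})--(\ref{eq:cut}) with $J=0$ and $b$ independent of $R$.

We begin in the grand canonical ensemble of $V^\circ$ at activity 10. A
change within one cell alters either energy by at most $12\kappa+2$. Hence,
whatever the other cells contain, a cell is weak with probability at most
$e^{-12\kappa}$. Following Peierls \cite{peierls}, call {\em contours\/}
the connected components $\Gamma$ of the set of faces separating opposite
signs of $u$. Every negative cell is enclosed by a contour, and at most
$C_0^k$ contours of area $|\Gamma|=k$ enclose a given cell, with $C_0$ a
numerical constant.

Suppose that given contours of total area $k$ are present, and reverse $u$
in the set $A$ of cells enclosed by an odd number of them. This preserves
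the ideal gas distribution of $u$, and lowers the bond energy by
$2\kappa\sum|u_cu_{c'}|$, summed over the $k$ faces. If a fraction
$\theta_c$ of a block lies in $A$, then $|\bar u_c|$ changes by at most
$2\min(\theta_c,1-\theta_c)\le4\theta_c(1-\theta_c)$. Two cells of a block
are fewer than $3R$ steps apart, and a shift by one step moves at most $k$
cells out of $A$. Thus $\sum_c\theta_c(1-\theta_c)\le3Rk$, and the last
term of $V^\circ$ changes by at most $12k$. The probability of the contours
is consequently at most $e^{12k}$ times the mean of
$\exp(-2\kappa\sum|u_cu_{c'}|)$. At most $2k$ cells are involved, and each
weak one raises this exponential above $e^{-2\kappa k}$ by a factor of at
most $e^{12\kappa}$. The probability is therefore at most
\begin{equation}
e^{12k}\,e^{-2\kappa k}\,2^{2k}\le e^{-\kappa k}.
\label{eq:peierls}
\end{equation}

Let $\Gamma$ enclose $v_\Gamma$ cells of a given block. Counting columns
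shows that $v_\Gamma\le R|\Gamma|$. Expand the product of the factors
$1+(e^{v_\Gamma/R}-1)$ over the contours present, and use
(\ref{eq:peierls}). The mean of $\exp(\sum_{\rm present}v_\Gamma/R)$ is
found to be at most
\[
\exp\Bigl(\frac1R\sum_\Gamma v_\Gamma e^{-(\kappa-1)|\Gamma|}\Bigr)
\le e^{R^2/8},
\]
provided $\kappa$ is so large that
$\sum_{k\ge1}C_0^ke^{-(\kappa-1)k}\le1/8$. Hence a quarter or more of the
block is negative with probability at most $e^{-R^2/8}$. A quarter or more
is weak with probability at most $2^{R^3}e^{-3\kappa R^3}$. If neither
occurs, then $\bar u_c>0$. The number $N_-$ of blocks with $\bar u_c\le0$
thus has mean at most $2L^3e^{-R^2/8}$. Apart from terms within distance
$R$ of the faces of the box, $V^\circ-V=(2/R)\sum_c(-\bar u_c)_+$. Only one
atom in each cell feels a force, so
\begin{equation}
|V-V^\circ|+\sum_i|{\bf F}_i-{\bf F}_i^\circ|^2\le C(N_-+RL^2).
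\label{eq:small}
\end{equation}

The same estimates give $u_c=1$ with probability at least $3/4$, so the
mean of $\bar u_c$ is at least $1/2$. Now reverse all the $u_c$ in the
grand partition function $\Xi$ of $V$. Then $\Xi/\Xi^\circ$ is the mean of
$\exp[V^\circ(u)-V(-u)]$, and the exponent equals
$R^{-1}\sum_c(|\bar u_c|+\bar u_c)$ up to boundary terms. By Jensen's
inequality,
\begin{equation}
\ln(\Xi/\Xi^\circ)\ge L^3/R-CRL^2 .
\label{eq:gain}
\end{equation}

It remains to fix $N$. In either grand canonical ensemble the cells are
independent given all the $u_c$, and by (\ref{eq:dec}) each then has mean
occupation 10. The number of atoms in any $k$ cells therefore has mean
$10k$ and variance at most $Ck$. It follows that, for $V^\circ$,
\[
\frac{(N-10L^3)^2}{L^3}+e^{R^2/8}\frac{N_-}{L^3}
+\sum_{\ell=1,2,4,\ldots,L/4}\frac1{m\ell^4}\sum_Q(n_Q-10\ell^3)^2
\]
has a mean bounded independently of $R$ and $L$. Choose a value of $N$ for
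which the conditional mean obeys the same bound. This canonical ensemble
has $|N-10L^3|\le CL^{3/2}$. It satisfies (\ref{eq:ref}) with a fixed $K$,
since replacing $10\ell^3$ by $\bar n$ can only reduce the sum over $Q$. By
(\ref{eq:small}), both $\epsilon^2$ and $\langle|V-V^\circ|\rangle/N$ are
at most $Ce^{-R^2/8}$ for large $L$.

In the grand canonical ensemble of $V$, Chebyshev's inequality provides an
atom number within $CL^{3/2}$ of $10L^3$ with probability at least
$1/(CL^{3/2})$. By (\ref{eq:ins}), consecutive numbers in this range have
probabilities in a bounded ratio. Our $N$ thus has probability at least
$e^{-CL^{3/2}}$, and $\ln(Z/Z^\circ)\ge\ln(\Xi/\Xi^\circ)-CL^{3/2}$.
Equations (\ref{eq:delta}) and (\ref{eq:gain}) now give $\Delta\ge1/(20R)$
for large $R$ and sufficiently large $L$. The least $R$ with
$Ce^{-R^2/8}\le\epsilon_0^2$ is below $5\sqrt{\ln(1/\epsilon_0)}$ for small
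$\epsilon_0$, which proves (\ref{eq:sharp}).

Some limitations should be noted. The errors $\epsilon$ and
$\tilde\epsilon$ are ensemble averages, and their estimation from finitely
many configurations is a separate problem. The constants have not been
optimized and become large at low temperature, so the bounds establish
scaling laws rather than error bars for a particular material. Infinite
cores are allowed in $V^\circ$ but not in $V$. The example uses a periodic
host, and does not exclude a better law for narrower families of
potentials. Finally, we do not claim that the power in (\ref{eq:new}) is
optimal, and equilibrating a cube can be slow, although this work involves
only the classical potential.

In conclusion, force matching controls the free energy per atom of an
arbitrarily large homogeneous system at any temperature, under conditions
on the potential which make no reference to the true energy. With
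equilibrium data the worst-case error is of order
$[\ln(1/\epsilon)]^{-1/2}$, a limit set by nucleation which the addition of
energies does not remove. Matching forces on interpolated configurations
replaces it with a power law. The scheme changes only the data, and can
therefore be used with glue and machine-learned forms alike.

\end{document}
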